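\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator\QB{QB}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\LP{LP}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\Adm{Adm}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\GSp{GSp}
\def\af{{\mathrm{af}}}
\def\Fl{{\mathrm{Fl}}}
\def\O{{\mathcal O}}
\def\Lb{{\mathcal L}}
\def\Mb{{\mathcal M}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\title{Gorenstein local models and the quantum Bruhat graph}
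\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which local models of Shimura varieties are Gorenstein. At Iwahori level all of them are, and we identify the dualizing sheaf of the special fibre. At an arbitrary parahoric level, we give a necessary and sufficient condition in terms of the root system. The combinatorial part of the proof rests on the description of the affine Bruhat order by the quantum Bruhat graph.
\end{abstract}

\section{Introduction}
Consider first a single \emph{Schubert variety} $X(x)$ in a flag variety. It is normal and Cohen--Macaulay, but usually not \emph{Gorenstein}: its dualizing sheaf need not be a line bundle. This question can be decided in the Bruhat order. By Ramanathan's formula for the canonical divisor \cite{Ra}, the answer depends only on the elements covered by $x$. Woo and Yong \cite{WY} turned this into a classification for the symmetric group.

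In this paper we study the same question for the unions of affine Schubert varieties that occur in arithmetic geometry. Let $\widetilde W$ be an extended affine Weyl group with finite Weyl group $W$, and let $\mu$ be a dominant coweight. The \emph{admissible set} of Kottwitz and Rapoport \cite{KR} is
\[
\Adm(\mu)=\{x\in\widetilde W\mid x\leq\varepsilon^\lambda\text{ for some }\lambda\in W\mu\}.
\]
A proper subset $K$ of the simple affine roots defines a parahoric level and a partial affine flag variety $\Fl_K$. The \emph{admissible locus} $A_K(\mu)\subseteq\Fl_K$ is the union of the Schubert varieties indexed by $\Adm(\mu)$. It is the geometric special fibre of a \emph{local model} \cite{PZ}, so it governs the singularities of Shimura varieties with parahoric level structure. Coweights that are not minuscule matter as well, since they arise from ramified Weil restrictions.

Much is known about these singularities. The Cohen--Macaulay property was raised by G\"ortz \cite{Go} and proved in increasing generality by He \cite{He}, Haines--Richarz \cite{HR} and Fakhruddin--Haines--Louren\c co--Richarz \cite{FHLR}. He, Schremmer and Yu \cite{HSY} recently completed this by proving that the admissible set is shellable. At the other extreme, He, Pappas and Rapoport \cite{HPR} classified the smooth and the semi-stable local models, which are rare.

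The Gorenstein property lies between these two. It asks whether the integral model has a canonical line bundle. It is known at hyperspecial level \cite[Theorem~2.1.21]{Zh}, and it can be read off whenever the equations of the model are simple enough, as in the semi-stable cases. We are not aware of a general result, even at Iwahori level. We give a complete answer.

\begin{theorem}\label{thm:iwahori}
For every affine root system and every $\mu$, the admissible locus $A_\emptyset(\mu)$ of Iwahori level is Gorenstein. Its dualizing sheaf is $\Lb(-\hat\rho)$, where $\hat\rho$ is the sum of the affine fundamental weights.
\end{theorem}

For instance, the Siegel modular variety with Iwahori level structure at $p$ is Gorenstein over $\mathbb Z_p$ in every genus. At other levels the answer depends on $K$ and $\mu$. We state it here for split groups. Write $\cl(K)$ for the set of classical parts of the affine roots in $K$, and call a coweight \emph{$K$-dominant} if it pairs non-negatively with all of them.

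\begin{theorem}[Cf.\ Theorem~\ref{thm:main}]\label{thm:intro}
Suppose that the root system is irreducible and that $\mu$ is not central. Then $A_K(\mu)$ is Gorenstein if and only if there is an integral weight $\chi$ such that $\langle\chi,\alpha^\vee\rangle=1$ for all $\alpha\in\cl(K)$, and such that $\chi$ takes the same value on all $K$-dominant elements of $W\mu$.
\end{theorem}

Theorem~\ref{thm:main} also covers twisted affine root systems and identifies the dualizing sheaf, whose inverse turns out to be ample. The consequence for local models is Corollary~\ref{cor:models}. As applications, we list the Gorenstein levels for $\GL_n$ and all $\mu$ (Corollary~\ref{cor:GL}), for the Siegel case (Corollary~\ref{cor:Siegel}), and for split groups and regular $\mu$ (Corollary~\ref{cor:regular}).

Our method has a combinatorial and a geometric part. For the first, we use Schremmer's description of the Bruhat order and the Demazure product by length positive elements and the quantum Bruhat graph \cite{Sch}. It bounds distances in that graph by codimensions in $\Adm(\mu)$. Strata of codimension one therefore come from single edges, and this tells us how the components of $A_K(\mu)$ meet. At Iwahori level this recovers a lemma of Haines \cite{Ha}. For the second part, we compute the dualizing sheaf on each component in the manner of \cite{Ra,WY}. The difficulty is then to glue, because the dual graph has many cycles. We do so over $\mathbb F_2$, where there are no scalars to match, and pass to other characteristics by an Euler characteristic. The Cohen--Macaulay property is an input to our proof.

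\section{Affine root system}
We follow the conventions of \cite[Section~2]{Sch}. Let $\Phi$ be a reduced irreducible root system with basis $\Delta$, Weyl group $W$ and highest root $\theta$. We write $2\rho$ for the sum of the positive roots. The symbol $\Phi^+$ denotes both the set of positive roots and its indicator function. Let $X_\ast\supseteq\mathbb Z\Phi^\vee$ be an abelian group with a pairing $X_\ast\otimes\mathbb Z\Phi\to\mathbb Z$ extending the natural one, and put $\widetilde W=W\ltimes X_\ast$.

An affine root $a=(\alpha,k)\in\Phi_\af=\Phi\times\mathbb Z$ is positive if $k\geq\Phi^+(-\alpha)$. The set $\Delta_\af$ of simple affine roots consists of $(-\theta,1)$ and the $(\alpha,0)$ with $\alpha\in\Delta$. The group $\widetilde W$ acts by
\[
(w\varepsilon^\xi)(\alpha,k)=(w\alpha,k-\langle\xi,\alpha\rangle).
\]
We write $\cl(\alpha,k)=\alpha$ and $\cl(w\varepsilon^\xi)=w$. The reflections $r_a$ generate the affine Weyl group $W_\af$. We have $\widetilde W=\Omega\ltimes W_\af$, where $\Omega$ is the group of elements of length zero.

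If $y\lessdot x$ is a Bruhat cover, then $y=xr_a$ for a unique positive affine root $a$, and $xa$ is negative. We call $a$ the \emph{label} of the cover. We will use the following case of the lifting property \cite[Proposition~2.2.7]{BB}, and its analogue on the right. For a simple affine reflection $s$,
\begin{equation}\label{eq:lifting}
y\lessdot x,\quad sx<x,\quad sy>y\quad\Longrightarrow\quad x=sy.
\end{equation}

The \emph{length functional} of $x=w\varepsilon^\xi$ is
\[
\ell(x,\alpha)=\langle\xi,\alpha\rangle+\Phi^+(\alpha)-\Phi^+(w\alpha).
\]
The set $\LP(x)$ of \emph{length positive elements} consists of the $v\in W$ with $\ell(x,v\alpha)\geq0$ for all $\alpha\in\Phi^+$. It is non-empty, and by \cite[Lemma~2.3]{Sch} each $v\in\LP(x)$ satisfies
\begin{equation}\label{eq:length}
\ell(x)=\langle v^{-1}\xi,2\rho\rangle-\ell(v)+\ell(wv).
\end{equation}

Throughout, we fix a dominant $\mu\in X_\ast$ that is not central, and a subset $K\subsetneq\Delta_\af$. Let $W_K\subseteq W_\af$ be the finite group generated by the $r_a$ with $a\in K$, and let $w_K$ be its longest element. The set $\cl(K)$ is a basis of a root subsystem $\Phi_K\subseteq\Phi$. A coweight $\lambda$ is \emph{$K$-dominant} if $\langle\lambda,\alpha\rangle\geq0$ for all $\alpha\in\cl(K)$. We put
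\[
D=\{\lambda\in W\mu\mid\lambda\text{ is $K$-dominant}\}.
\]

Line bundles depend on the lengths of the affine roots, which the Coxeter group does not record. We therefore also fix an affine Cartan matrix, indexed by $\Delta_\af$, with Weyl group $W_\af$ and invariant under $\Omega$. Its real roots correspond bijectively to $\Phi_\af$. Let $Q^\vee$ be its coroot lattice, and let $a^\vee\in Q^\vee$ be the coroot corresponding to $a\in\Phi_\af$. Let $c=\sum_{a\in\Delta_\af}c_aa^\vee$ be the canonical central element. There is a linear map $Q^\vee\to\mathbb R\Phi^\vee$ with kernel $\mathbb Zc$, equivariant for $\cl\colon\widetilde W\to W$, that sends $a^\vee$ to a positive multiple of $\cl(a)^\vee$.

\begin{definition}
A \emph{weight} is a homomorphism $\Lambda\colon Q^\vee\to\mathbb Z$. Its \emph{level} is $\langle\Lambda,c\rangle$. We write $\hat\rho$ for the weight with $\langle\hat\rho,a^\vee\rangle=1$ for all $a\in\Delta_\af$.
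\end{definition}

A weight of level zero is a linear form on $\mathbb R\Phi^\vee$, so it can be evaluated on $X_\ast$ through the natural projection. Split groups give the untwisted Cartan matrix. In that case $a^\vee$ maps to $\cl(a)^\vee$, and the weights of level zero are the integral weights of $\Phi$.

\section{Quantum Bruhat graph}
In this section, we describe the admissible set in codimension one.

\subsection{Covers of translations}
The quantum Bruhat graph $\QB(W)$ of Brenti--Fomin--Postnikov \cite{BFP} has vertex set $W$. For $\alpha\in\Phi^+$, it has an edge $v\to vs_\alpha$ of weight $0$ if $\ell(vs_\alpha)=\ell(v)+1$. It has an edge $v\to vs_\alpha$ of weight $\alpha^\vee$ if $\ell(vs_\alpha)=\ell(v)+1-\langle\alpha^\vee,2\rho\rangle$. All shortest paths from $u$ to $v$ have the same weight $\wt(u\Rightarrow v)$ \cite{Po}. Denoting their length by $d(u\Rightarrow v)$, we have
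\begin{equation}\label{eq:dist}
\langle\wt(u\Rightarrow v),2\rho\rangle=d(u\Rightarrow v)+\ell(u)-\ell(v).
\end{equation}
For coweights, $\xi\leq\xi'$ means that $\xi'-\xi$ is a sum of positive coroots.

\begin{theorem}[{\cite[Theorem~4.2, Lemma~4.3, Theorem~5.11]{Sch}}]\label{thm:schremmer}
Let $x=w\varepsilon^\xi$ and $x'=w'\varepsilon^{\xi'}$ be elements of $\widetilde W$.
\begin{enumerate}[(a)]
\item Fix $v\in\LP(x)$. Then $x\leq x'$ if and only if some $z\in\LP(x')$ satisfies
\[
v^{-1}\xi+\wt(z\Rightarrow v)+\wt(wv\Rightarrow w'z)\leq z^{-1}\xi'.
\]
\item The Demazure product $x\ast x'$ has length $\ell(x)+\ell(x')-\min d(v\Rightarrow w'v')$, the minimum being taken over $\LP(x)\times\LP(x')$. In particular, if $\LP(x)$ meets $w'\LP(x')$, then $\ell(xx')=\ell(x)+\ell(x')$.
\end{enumerate}
\end{theorem}

This tells us which translations lie above a given element.

\begin{lemma}\label{lem:above}
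Let $y=w\varepsilon^\xi$, $v\in\LP(y)$ and $\lambda\in W\mu$. Then $y\leq\varepsilon^\lambda$ if and only if there is $z\in W$ with $z\mu=\lambda$ and
\begin{equation}\label{eq:above}
v^{-1}\xi+\wt(wv\Rightarrow z)+\wt(z\Rightarrow v)\leq\mu.
\end{equation}
Every solution $z$ of \eqref{eq:above} satisfies $d(wv\Rightarrow z)+d(z\Rightarrow v)\leq\ell(\varepsilon^\mu)-\ell(y)$.
\end{lemma}
\begin{proof}
Since $\LP(\varepsilon^\lambda)=\{z\mid z\mu=\lambda\}$, the first claim is Theorem~\ref{thm:schremmer}(a). For the second, pair \eqref{eq:above} with $2\rho$ and apply \eqref{eq:dist} and \eqref{eq:length}.
\end{proof}

The fact that exactly two translations occur in the next statement is due to Haines \cite{Ha}. We also need to compare the two labels.

\begin{proposition}\label{prop:edge}
Let $\lambda\in W\mu$, let $y\lessdot\varepsilon^\lambda$ have label $a$, and put $\alpha=\cl(a)$. Then $\lambda':=s_\alpha\lambda$ differs from $\lambda$, and these two are the only elements $\nu\in W\mu$ with $y\leq\varepsilon^\nu$. The label $a'$ of $y\lessdot\varepsilon^{\lambda'}$ satisfies $\cl(a')=-\alpha$.
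\end{proposition}
\begin{proof}
As $a$ is positive and $\varepsilon^\lambda a$ is negative, we have $\langle\lambda,\alpha\rangle>0$. Hence $\lambda'\neq\lambda$.

Write $y=s_\alpha\varepsilon^\xi$ and choose $v\in\LP(y)$. By Lemma~\ref{lem:above}, a solution $z$ of \eqref{eq:above} satisfies
\[
d(s_\alpha v\Rightarrow z)+d(z\Rightarrow v)\leq1,
\]
so $z\in\{v,s_\alpha v\}$. For both of these values, \eqref{eq:above} reads $v^{-1}\xi+\wt(s_\alpha v\Rightarrow v)\leq\mu$. One of them is a solution with $z\mu=\lambda$. Therefore both are solutions, and $\{v\mu,s_\alpha v\mu\}=\{\lambda,\lambda'\}$.

Finally, $y=\varepsilon^{\lambda'}r_{a'}$ has classical part $s_\alpha$, so $\cl(a')=\pm\alpha$. The condition $\langle\lambda',\cl(a')\rangle>0$ selects the negative sign.
\end{proof}

\subsection{Parahoric level}
We now pass to the set $\Adm^K(\mu)=W_K\Adm(\mu)W_K$. For $\lambda\in D$, put $x_\lambda=w_K\varepsilon^\lambda$.

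\begin{lemma}\label{lem:max}
A coweight $\lambda\in W\mu$ is $K$-dominant if and only if $\varepsilon^\lambda$ is minimal in $W_K\varepsilon^\lambda$. In this case, $x_\lambda$ is the maximum of $W_K\varepsilon^\lambda W_K$ and has length $N:=\ell(w_K)+\langle\mu,2\rho\rangle$. Moreover,
\[
\Adm^K(\mu)=\{y\in\widetilde W\mid y\leq x_\lambda\text{ for some }\lambda\in D\}.
\]
\end{lemma}
\begin{proof}
For a simple affine root $a$, the root $\varepsilon^{-\lambda}a$ is positive if and only if $\langle\lambda,\cl(a)\rangle\geq0$. This gives the first claim. In the same way, $\varepsilon^{\cl(w_K)\lambda}$ is minimal in $\varepsilon^{\cl(w_K)\lambda}W_K$ for $\lambda\in D$. So $x_\lambda=\varepsilon^{\cl(w_K)\lambda}w_K$ has length $N$, and every $r_a$ with $a\in K$ is a left and a right descent of it.

Each translation by an element of $W\mu$ is $W_K$-conjugate to some $\varepsilon^\lambda$ with $\lambda\in D$. The last claim follows because the maps sending an element to the minimum, or to the maximum, of its double coset preserve the Bruhat order.
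\end{proof}

\begin{definition}
Let $\lambda\in D$. A cover $y\lessdot x_\lambda$ is \emph{shared} if $y\leq x_{\lambda'}$ for some $\lambda'\in D\setminus\{\lambda\}$. The \emph{dual graph} has vertex set $D$, with $\lambda$ and $\lambda'$ adjacent if $x_\lambda$ and $x_{\lambda'}$ cover a common element.
\end{definition}

\begin{proposition}\label{prop:covers}
Let $\lambda\in D$.
\begin{enumerate}[(a)]
\item The labels of the covers $y\lessdot x_\lambda$ that are not shared form the set $K\cup\varepsilon^{-\lambda}K$.
\item Let $y\lessdot x_\lambda$ be shared, with label $a$. Then $y\leq x_{\lambda'}$ for exactly one $\lambda'\in D\setminus\{\lambda\}$, namely $\lambda'=s_{\cl(a)}\lambda$. The label $a'$ of $y\lessdot x_{\lambda'}$ satisfies $\cl(a')=-\cl(a)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $b\in K$, the covers $x_\lambda r_b\lessdot x_\lambda$ and $r_bx_\lambda\lessdot x_\lambda$ have labels $b$ and $\varepsilon^{-\lambda}(-w_Kb)$. Since $-w_K$ permutes $K$, these labels make up $K\cup\varepsilon^{-\lambda}K$. Such a cover is not shared. Indeed, $y$ lies in the double coset of $x_\lambda$, so $y\leq x_{\lambda'}$ implies $x_\lambda\leq x_{\lambda'}$ and hence $\lambda=\lambda'$.

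Let $y=x_\lambda r_a$ be any other cover. It remains to show that $y$ has the properties in (b). By \eqref{eq:lifting}, $y$ is the maximum of its double coset. Thus $y=w_Ky'$, where $y'=\varepsilon^\lambda r_a$ is minimal in $W_Ky'$, and comparing lengths gives $y'\lessdot\varepsilon^\lambda$. For $\nu\in D$ we have $y\leq x_\nu$ if and only if $y'\leq\varepsilon^\nu$, with the same label. By Proposition~\ref{prop:edge}, we only have to show that $\lambda'=s_{\cl(a)}\lambda$ is $K$-dominant.

If it is not, there is $b\in K$ with $r_b\varepsilon^{\lambda'}<\varepsilon^{\lambda'}$. Since $r_by'>y'$, we get $\varepsilon^{\lambda'}=r_by'$ from \eqref{eq:lifting}. Then $y$ is the maximum of $W_K\varepsilon^{\lambda'}W_K$, which has length $N$ by Lemma~\ref{lem:max}. This contradicts $\ell(y)=N-1$.
\end{proof}

\begin{proposition}\label{prop:connected}
The dual graph is connected.
\end{proposition}
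\begin{proof}
The inversions of $w_K$ project bijectively onto the positive roots of $\Phi_K$ for the basis $\cl(K)$. So $\ell(w_K,\cdot)$ equals $1$ on these roots and vanishes outside $\Phi_K$. Hence $\LP(w_K)$ indexes the Weyl chambers contained in the $K$-dominant cone, and $D=\LP(w_K)\mu$. As the cone is convex, any two of these chambers are joined by a gallery inside it.

It therefore suffices to consider $v,v'=vs_\alpha\in\LP(w_K)$ with $\alpha\in\Delta$, $v\alpha\in\Phi^+$ and $\langle\mu,\alpha\rangle>0$, and to show that $v\mu$ and $v'\mu$ are adjacent. Put $y'=v\varepsilon^\mu(v')^{-1}$. For $\beta\in\Phi^+$ we have
\[
\ell(y',v'\beta)=\langle\mu,\beta\rangle+\Phi^+(v'\beta)-\Phi^+(v\beta).
\]
This can only be negative if $\langle\mu,\beta\rangle=0$ and $v\beta\in\Phi^+$. But then $\alpha$ does not occur in $\beta$, so $\langle\alpha^\vee,\beta\rangle\leq0$, and $v'\beta=v\beta-\langle\alpha^\vee,\beta\rangle v\alpha$ is positive too. Thus $v'\in\LP(y')$, and \eqref{eq:length} gives $\ell(y')=\ell(\varepsilon^\mu)-1$.

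The edge $v\to v'$ of $\QB(W)$ has weight zero. By Lemma~\ref{lem:above}, $y'$ lies below both $\varepsilon^{v\mu}$ and $\varepsilon^{v'\mu}$. Moreover, $\cl(y')v'=v$ belongs to $\LP(w_K)$, so $\ell(w_Ky')=N-1$ by Theorem~\ref{thm:schremmer}(b). Hence $w_Ky'$ is covered by $x_{v\mu}$ and by $x_{v'\mu}$.
\end{proof}

\section{Admissible locus}\label{sec:locus}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $\Fl$ be the flag variety over $k$ of the Kac--Moody group attached to our Cartan matrix, and let $\pi\colon\Fl\to\Fl_K$ be the projection to the partial flag variety of type $K$.

The set $\Adm^K(\mu)$ lies in $\tau W_\af$ for a unique $\tau\in\Omega$. For $x\in\tau W_\af$, we denote by $X(x)\subseteq\Fl$ the Schubert variety of $\tau^{-1}x$. Left multiplication by $\tau^{-1}$ changes neither the Bruhat order nor the labels. Every weight $\Lambda$ defines a line bundle $\Lb(\Lambda)$ on $\Fl$, of degree $\langle\Lambda,a^\vee\rangle$ on the curve $X(\tau r_a)$ for $a\in\Delta_\af$. If $\Lambda$ vanishes on the coroots of $K$, this bundle descends to $\Fl_K$. It is ample there if $\Lambda$ is positive on the remaining simple coroots. All of these objects are defined over $\mathbb F_p$.

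We use the following standard facts, cf.\ \cite{Ma1,Ma2}, and \cite[Chapters~2--3]{BK} for the finite case.
\begin{enumerate}[(S1)]
\item Schubert varieties are normal, Cohen--Macaulay and compatibly Frobenius split. Their Bott--Samelson resolutions are rational. In particular, intersections of unions of Schubert varieties are reduced.
\item The divisors $X(y)$ with $y\lessdot x$ form a basis of the class group of $X(x)$. In this group, $\Lb(\Lambda)=\sum_{xr_a\lessdot x}\langle\Lambda,a^\vee\rangle X(xr_a)$. A line bundle on $X(x)$ is determined by its degrees on the Schubert curves in $X(x)$.
\item The dualizing sheaf of $X(x)$ is $\Lb(-\hat\rho)\otimes\O\bigl(-\sum_{y\lessdot x}X(y)\bigr)$.
\end{enumerate}
Fact (S3) is Ramanathan's formula \cite{Ra}. It follows by pushing forward the canonical divisor of a Bott--Samelson resolution.

\begin{definition}
We put
\[
\widetilde A=\bigcup_{\lambda\in D}X(x_\lambda)\subseteq\Fl,\qquad A=A_K(\mu)=\pi(\widetilde A)\subseteq\Fl_K,
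\]
with their reduced structures.
\end{definition}

By Lemma~\ref{lem:max}, $\widetilde A=\pi^{-1}(A)$. So $\pi\colon\widetilde A\to A$ is a locally trivial fibration whose fibre is a finite-dimensional flag variety. The schemes $\widetilde A$ and $A$ are equidimensional of dimensions $N$ and $\langle\mu,2\rho\rangle$.

\begin{theorem}[\cite{HSY}]\label{thm:CM}
The scheme $A_K(\mu)$ is Cohen--Macaulay, in every characteristic.
\end{theorem}

More precisely, \cite{HSY} shows that the poset of cells of $A_K(\mu)$, with a top element adjoined, is dual EL-shellable. The Cohen--Macaulay property follows from this and (S1) by the argument of G\"ortz \cite{Go}, whatever the Cartan matrix and the field. We will need the case $p=2$.

\begin{lemma}\label{lem:euler}
Suppose that $\Lb(\Lambda)$ is ample on $\Fl_K$. Then $\dim_kH^0(A,\omega_A\otimes\Lb(\Lambda))$ is independent of $k$ and of $p$.
\end{lemma}
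\begin{proof}
The projective scheme $A$ is equidimensional, Cohen--Macaulay and Frobenius split. Hence $H^i(A,\Lb(-\Lambda))=0$ for $i<\dim A$ by \cite[Theorem~1.2.9]{BK}. By Serre duality, the dimension in question is the absolute value of the Euler characteristic of $\Lb(-\Lambda)$ on $A$, or equivalently on $\widetilde A$.

By (S1) and the Mayer--Vietoris sequence, this Euler characteristic is an integral linear combination of the Euler characteristics on the $X(x)$, with coefficients determined by the Bruhat order. Each of those can be computed on a Bott--Samelson variety. These are smooth and projective over $\mathbb Z$, and the line bundle is defined over $\mathbb Z$.
\end{proof}

\section{Gorenstein property}
We state the criterion and its applications in Section~\ref{sec:criterion}, and prove it in Section~\ref{sec:proof}.

\subsection{A criterion}\label{sec:criterion}
\begin{definition}
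A \emph{balancing weight} for $(K,\mu)$ is a weight $\chi$ of level zero such that
\begin{enumerate}[(1)]
\item $\langle\chi,a^\vee\rangle=1$ for all $a\in K$, and
\item $\chi$ is constant on $D$.
\end{enumerate}
\end{definition}

By (1), the maximum of $\chi$ on a $W_K$-orbit is attained at its $K$-dominant element and nowhere else. So (2) says that $D$ is precisely the set of points of $W\mu$ at which $\chi$ is maximal.

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}[(a)]
\item $A_K(\mu)$ is Gorenstein.
\item There exists a balancing weight $\chi$ for $(K,\mu)$.
\end{enumerate}
In this case, $\omega_{A_K(\mu)}\cong\Lb(-\hat\rho-w_K\chi)$, and the inverse of this line bundle is ample.
\end{theorem}

Theorem~\ref{thm:intro} is the untwisted case. For $K=\emptyset$, the weight $\chi=0$ is balancing. This gives Theorem~\ref{thm:iwahori}: for a reducible root system the admissible locus is a product, and the factors on which $\mu$ is central are points.

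\begin{corollary}\label{cor:models}
Let $G$ be a tamely ramified reductive group over a $p$-adic field with $p\nmid|\pi_1(G_{\mathrm{der}})|$. Let $M$ be the local model of \cite{PZ} for a conjugacy class of cocharacters $\mu$ and a parahoric subgroup of type $K$. Then $M$ is Gorenstein if and only if a balancing weight exists for each connected component of the local Dynkin diagram (over the maximal unramified extension) on which $\mu$ is not central. This always holds at Iwahori level.
\end{corollary}
\begin{proof}
The scheme $M$ is flat and projective over a discrete valuation ring, so it is Gorenstein if and only if its geometric special fibre is. By \cite[Theorem~1.1]{PZ}, this fibre is the reduced admissible locus in the affine flag variety of the corresponding loop group. Its Schubert varieties are those of a Kac--Moody group \cite[Section~9]{PR}. Thus the fibre is a product of schemes $A_K(\mu)$, one for each component, and a product is Gorenstein if and only if all factors are.
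\end{proof}

The same argument applies to any flat projective model whose geometric special fibre is $A_K(\mu)$.

\begin{example}
Let $K=\Delta_\af\setminus\{b\}$ define a special vertex. Then $D$ has one element. Condition (1) and the level force $c_b\langle\chi,b^\vee\rangle=c_b-h^\vee$, where $h^\vee=\sum_ac_a$. So $A_K(\mu)$ is Gorenstein if and only if $c_b$ divides $h^\vee$. This holds when $c_b=1$, in particular at hyperspecial level. It fails for every $\mu$ at one of the two special vertices of type $A_{2n}^{(2)}$, where $c_b=2$ and $h^\vee=2n+1$.
\end{example}

For $\GL_n$, a parahoric level is given by the sizes $n_1,\dotsc,n_m$ of the blocks of its reductive quotient. A \emph{descent} of $\mu=(\mu_1\geq\dots\geq\mu_n)$ is an index $r$ with $\mu_r>\mu_{r+1}$.

\begin{corollary}\label{cor:GL}
For $\GL_n$, the scheme $A_K(\mu)$ is Gorenstein exactly in the following cases:
\begin{enumerate}[(a)]
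\item The level is hyperspecial or Iwahori, i.e.\ $m\in\{1,n\}$.
\item The set of descents of $\mu$ is $\{1\}$ or $\{n-1\}$.
\item There is only one descent, and there are two blocks, of sizes $n-1$ and $1$.
\item The set of descents is $\{1,n-1\}$, and all blocks have the same size.
\end{enumerate}
\end{corollary}
\begin{proof}
After conjugating by $\Omega$, we may assume that the blocks are intervals of $\{1,\dotsc,n\}$. Then $D$ consists of the rearrangements of $\mu$ that are weakly decreasing on each block. Condition (1) says that $\chi\in\mathbb Z^n$ decreases in steps of $1$ on each block.

We first exhibit balancing weights. Case (a) has been treated above. In case (b), let $\chi$ take the same value at the first positions of all blocks if the descent is $1$, and at the last positions if it is $n-1$. In case (c) with descent $r$, let $\chi$ take the same value on the small block as at the $r$-th position of the large block. In case (d), use the same values on every block.

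Conversely, let $\chi$ be balancing and $1<m<n$. Consider two blocks $B\neq B'$ of sizes $s,s'$. Write the values of $\chi$ on them as $u-1,\dotsc,u-s$ and $u'-1,\dotsc,u'-s'$. For a descent $r$, put
\[
i=1+(r+s-n)_+,\qquad j=\min(s',r),
\]
where $t_+=\max(t,0)$. There is $\lambda\in D$ whose $r$ largest entries occupy the $j$-th position of $B'$ but not the $i$-th position of $B$. As $\lambda$ maximizes $\chi$, exchanging these two entries shows that $u-i\leq u'-j$. We add the same inequality for the pair $(B',B)$ and a descent $r'$, and obtain
\begin{equation}\label{eq:blocks}
\bigl[\min(s,r')-(r+s-n)_+\bigr]+\bigl[\min(s',r)-(r'+s'-n)_+\bigr]\leq2.
\end{equation}
For $r=r'$, the first bracket equals $\min(s,r,n-s,n-r)\geq1$, and similarly for the second. So either all descents lie in $\{1,n-1\}$, or all block sizes do.

In the second case the sizes are $s=n-1$ and $s'=1$. Two descents $r<r'$ would make the left side of \eqref{eq:blocks} equal to $r'-r+2$, so we are in case (c). In the first case, we are in (b) unless $r=1$ and $r'=n-1$ are both descents. Then \eqref{eq:blocks} reads $s\leq s'$, and by symmetry we are in case (d).
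\end{proof}

For minuscule $\mu$, the cases other than Iwahori level are thus the smooth and semi-stable ones of \cite{HPR}. This is not so for the symplectic group. We number the nodes of its affine Dynkin diagram by $0,\dotsc,g$ along the chain.

\begin{corollary}\label{cor:Siegel}
For $\GSp_{2g}$ and its minuscule coweight, $A_K(\mu)$ is Gorenstein if and only if the nodes outside $K$ are consecutive.
\end{corollary}
\begin{proof}
In the usual coordinates, $W\mu=\{\pm\frac12\}^g$. The simple affine coroots map to $-e_1$, the $e_i-e_{i+1}$, and $e_g$. Let $i_0<\dots<i_m$ be the nodes outside $K$. An element of $D$ has entries $-\frac12$ in the positions $i\leq i_0$ and $+\frac12$ in the positions $i>i_m$. On each interval $(i_{j-1},i_j]$ it is an arbitrary weakly decreasing sequence.

Changing one entry at a time, we see that $\chi$ is constant on $D$ if and only if $\chi_i=0$ for $i_0<i\leq i_m$. This contradicts (1) as soon as one of the intervals contains two positions. Otherwise
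\[
\chi=(-1,-2,\dotsc,-i_0,\,0,\dotsc,0,\,g-i_m,\dotsc,2,1)
\]
is balancing.
\end{proof}

\begin{corollary}\label{cor:regular}
Suppose that the Cartan matrix is untwisted and that $\mu$ is regular. Then $A_K(\mu)$ is Gorenstein if and only if $\Phi_K=\emptyset$, or $\Phi_K=\Phi$, or $\Phi$ has type $B_n$ $(n\geq2)$ or $G_2$ and $\Phi_K$ is its set of long roots.
\end{corollary}
\begin{proof}
Let $\chi$ be balancing. Since $\mu$ is regular, $v\mu$ maximizes $\chi$ if and only if $v^{-1}\chi$ is dominant. So the $K$-dominant cone is the union of the chambers with this property. The stabilizer of $\chi$ in $W$ preserves the cone, and hence normalizes $\cl(W_K)$.

Fix a chamber in the cone. The reflection in one of its walls fixes $\chi$ if the adjacent chamber lies in the cone, and belongs to $\cl(W_K)$ otherwise. These reflections generate $W$, so $\cl(W_K)$ is normal. Thus $\Phi_K$ is empty, equal to $\Phi$, or the set of all roots of one length. The short roots are excluded because $\Phi_K$ is closed under addition in $\Phi$. By the affine Dynkin diagrams, the long roots occur only in types $B_n$ and $G_2$.

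Conversely, in the listed cases the half sum of the positive roots of $\Phi_K$ is an integral weight of $\Phi$. It is fixed by the stabilizer of the cone, which acts transitively on $D$. So it is balancing.
\end{proof}

\subsection{Proof of the criterion}\label{sec:proof}
We begin by expressing the balancing condition through covers. For $\lambda\in D$ and $y\lessdot x_\lambda$, put $e(y)=0$ if the cover is shared and $e(y)=1$ if it is not.

\begin{lemma}\label{lem:balancing}
A weight $\chi$ is balancing if and only if
\begin{equation}\label{eq:labels}
\langle\chi,a^\vee\rangle=e(x_\lambda r_a)\qquad\text{for all }\lambda\in D\text{ and all covers }x_\lambda r_a\lessdot x_\lambda\text{ with label }a.
\end{equation}
\end{lemma}
\begin{proof}
Let $\chi$ be balancing. As it has level zero, it takes the same value on the coroots of $b$ and of $\varepsilon^{-\lambda}b$. So \eqref{eq:labels} holds for the covers of Proposition~\ref{prop:covers}(a). For a shared cover with label $a$, the coweights $\lambda\neq s_{\cl(a)}\lambda$ both lie in $D$. Hence $\chi$ vanishes on $\cl(a)^\vee$, and therefore on $a^\vee$.

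Now assume \eqref{eq:labels}. Condition (1) follows from Proposition~\ref{prop:covers}(a). We show that $\chi$ has level zero. Suppose first that there is a shared cover, with labels $a$ and $a'$. These are positive affine roots with opposite classical parts. So some positive combination of $a^\vee$ and $(a')^\vee$ is a non-zero multiple of $c$, and $\chi$ vanishes on it.

If there is no shared cover, then $D=\{\lambda\}$ by Proposition~\ref{prop:connected}, so $W\mu$ is a single $W_K$-orbit. Since $\mu$ is not central, there is $b\in K$ with $\langle\lambda,\cl(b)\rangle\neq0$. The coroots of $b$ and $\varepsilon^{-\lambda}b$ differ by a non-zero multiple of $c$, and $\chi$ takes the value $1$ on both. So the level is zero in this case too.

By \eqref{eq:labels} and Proposition~\ref{prop:covers}(b), $\chi$ now has the same value at adjacent vertices of the dual graph. Condition (2) follows from Proposition~\ref{prop:connected}.
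\end{proof}

Let $U\subseteq\widetilde A$ be the union of the Schubert cells of dimensions $N$ and $N-1$. It is open, and its complement has codimension at least two. Put $U_\lambda=U\cap X(x_\lambda)$. Since $X(x_\lambda)$ is normal and projective, and its singular locus is a union of cells, $U_\lambda$ is smooth and $H^0(U_\lambda,\O)=k$. For a weight $\chi$, we write
\[
\Mb_\chi=\omega_{\widetilde A}\otimes\Lb(\hat\rho+\chi).
\]

\begin{lemma}\label{lem:components}
The sheaf $\Mb_\chi$ is invertible on $U$. It is trivial on every $U_\lambda$ if and only if $\chi$ is balancing.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:covers}, no three of the $U_\lambda$ meet, and two of them meet along the cells of their shared covers. These cells are smooth divisors on both sides, and the intersections are reduced by (S1). So $U$ has normal crossings. Hence $\omega_U$ is invertible, and its restriction to $U_\lambda$ is $\omega_{U_\lambda}$ twisted by the sum of the shared divisors. By (S2) and (S3),
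\[
\Mb_\chi|_{U_\lambda}\cong\O_{U_\lambda}\Bigl(\sum_{x_\lambda r_a\lessdot x_\lambda}\bigl(\langle\chi,a^\vee\rangle-e(x_\lambda r_a)\bigr)X(x_\lambda r_a)\Bigr).
\]
The divisors in this sum form a basis of the Picard group of $U_\lambda$. We conclude by Lemma~\ref{lem:balancing}.
\end{proof}

Before gluing these trivializations, we check the positivity needed for Lemma~\ref{lem:euler}.

\begin{lemma}\label{lem:ample}
Let $\chi$ be balancing and put $\Lambda=\hat\rho+w_K\chi$. Then $\Lb(\Lambda)$ descends to an ample line bundle on $\Fl_K$, and $\Mb_\chi\cong\pi^\ast(\omega_A\otimes\Lb(\Lambda))$.
\end{lemma}
\begin{proof}
The weight $\chi'=w_K\chi$ has level zero and takes the value $-1$ on the coroots of $K$. So $\Lb(\Lambda)$ descends. For ampleness, we need $\langle\chi',b^\vee\rangle\geq0$ for $b\in\Delta_\af\setminus K$.

Put $\beta=\cl(b)$. Since $\Phi$ is irreducible and $\mu$ is not central, some $\lambda\in W\mu$ has $\langle\lambda,\beta\rangle>0$. We move $\lambda$ into $\cl(w_K)D$ by subtracting positive multiples of coroots $\alpha^\vee$ with $\alpha\in\cl(K)$. As $\langle\alpha^\vee,\beta\rangle\leq0$, the inequality $\langle\lambda,\beta\rangle>0$ persists. The elements of $\cl(w_K)D$ maximize $\chi'$ on $W\mu$. Hence $\chi'(\lambda)\geq\chi'(s_\beta\lambda)$, which gives $\langle\chi',b^\vee\rangle\geq0$.

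Finally, condition (1) implies that $\chi-w_K\chi$ is the sum of the positive affine roots spanned by $K$, viewed as a weight. So the relative canonical bundle of $\pi$ is $\Lb(w_K\chi-\chi)$, and the last claim follows.
\end{proof}

\begin{lemma}\label{lem:section}
If $\chi$ is balancing, then $H^0(\widetilde A,\Mb_\chi)\neq0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ample}, this space equals $H^0(A,\omega_A\otimes\Lb(\Lambda))$ with $\Lb(\Lambda)$ ample. The balancing condition does not involve the field. So Lemma~\ref{lem:euler} allows us to assume $k=\overline{\mathbb F}_2$.

The scheme $U$, its components and the sheaf $\Mb_\chi$ are defined over $\mathbb F_2$. By Lemma~\ref{lem:components}, the space $H^0(U_\lambda,\Mb_\chi)$ is one-dimensional, and its non-zero elements vanish nowhere. Choose a generator $f_\lambda$ defined over $\mathbb F_2$.

On a cell contained in $U_\lambda\cap U_{\lambda'}$, the quotient $f_\lambda/f_{\lambda'}$ is a unit on an affine space over $\mathbb F_2$. It is therefore equal to $1$. The intersections are reduced and there are no triple intersections, so the $f_\lambda$ glue to a section on $U$. By Theorem~\ref{thm:CM}, the sheaf $\Mb_\chi$ satisfies Serre's condition $(S_2)$. Hence the section extends to $\widetilde A$.
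\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) $\Rightarrow$ (b). If $A$ is Gorenstein, then so is $\widetilde A$. Choose a weight $\chi$ such that the line bundle $\omega_{\widetilde A}$ has degree $-1-\langle\chi,a^\vee\rangle$ on each Schubert curve $X(\tau r_a)\subseteq\widetilde A$. Then $\Mb_\chi$ has degree zero on all these curves. By (S2) it is trivial on every $X(x_\lambda)$, and by Lemma~\ref{lem:components} the weight $\chi$ is balancing.

(b) $\Rightarrow$ (a). Let $f$ be a non-zero global section of $\Mb_\chi$, as provided by Lemma~\ref{lem:section}. Its restriction to $U$ is non-zero. By Lemma~\ref{lem:components}, on each $U_\lambda$ it vanishes either identically or nowhere. As the dual graph is connected, $f$ vanishes nowhere on $U$.

Thus $f\colon\O_{\widetilde A}\to\Mb_\chi$ is an isomorphism outside codimension two. Both sheaves satisfy $(S_2)$ by Theorem~\ref{thm:CM}, so $f$ is an isomorphism. Applying $\pi_\ast$ and Lemma~\ref{lem:ample}, we obtain $\omega_A\otimes\Lb(\hat\rho+w_K\chi)\cong\O_A$. Hence $A$ is Cohen--Macaulay with invertible dualizing sheaf $\Lb(-\hat\rho-w_K\chi)$, whose inverse is ample.
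\end{proof}

\begin{remark}
When no balancing weight exists, the proof shows that $A_K(\mu)$ is still Gorenstein in codimension one. Lemma~\ref{lem:above} determines the components passing through any deeper stratum, but we do not know a description of the full Gorenstein locus.
\end{remark}

\end{document}
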